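\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[The noncommutative Wiener-Wintner theorem]{A short proof of the noncommutative multi-parameter Wiener-Wintner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hong and Sun's Wiener-Wintner theorem for the multi-parameter Bellow-Losert class $\D$, on the full spaces $L_1\log^{2(d-1)}L$ and $L_2\log^{2(d-1)}L$, for ergodic trace preserving systems. The only ergodic theorems used are Yeadon's one-parameter weak type inequality and the mean ergodic theorem.

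The theorem was originally stated without ergodicity. We show that it is false in that generality, even for commutative systems. We also show that it holds for every system once the operator norm is replaced by arbitrary bounded linear functionals.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space and let $f$ be integrable. Wiener and Wintner \cite{WW} found a single null set outside of which the averages
$$\frac1{n+1}\sum_{k=0}^n\lambda^kf(T^k\omega)$$
converge for all $\lambda$ in the unit circle $\mathbb T$. Bellow and Losert \cite{BL} replaced the sequences $(\lambda^k)$ by a class $\D$ of weights with discrete spectral measure, which is larger than the bounded Besicovitch class.

In a von Neumann algebra, the complement of a null set is replaced by a projection of almost full trace, and convergence is measured in the operator norm. The individual ergodic theorems in this sense are due to Lance \cite{La}, Yeadon \cite{Ye}, and Junge and Xu \cite{JX}. Litvinov \cite{Li} obtained the Wiener-Wintner theorem for an ergodic homomorphism, and Hong and Sun \cite{HS} treated the class $\D$ in several parameters. More recently, O'Brien \cite{OB} considered Hartman weights for special Dunford-Schwartz operators. Bikram, Kundu and Hariharan \cite{BKH} considered ergodic actions of amenable groups, with weights coming from finite dimensional representations.

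\bigskip

We now fix the notation. A \emph{system} $(\M,\tau,\T)$ consists of a von Neumann algebra $\M$, a normal faithful tracial state $\tau$, and commuting $\tau$-preserving $*$-automorphisms $\T=(T_1,\dots,T_d)$. Let $\N$ be the algebra of operators fixed by all the $T_i$. The system is \emph{ergodic} if $\N=\mathbb C1$. This is the case when one of the $T_i$ is ergodic, which is the definition used in \cite{HS}.

For $k\in\mathbb Z^d$ and $z\in\mathbb T^d$ put $\T^k=T_1^{k_1}\cdots T_d^{k_d}$ and $z^k=z_1^{k_1}\cdots z_d^{k_d}$. For $n\in\mathbb N^d$, let $\Av_{k\le n}$ denote the arithmetic mean over the box $\prod_i\{0,\dots,n_i\}$. Given a weight $a:\mathbb N^d\to\mathbb C$, set
$$M_n(x,a)=\Av_{k\le n}a(k)\T^kx,\qquad M_n(x,z)=\Av_{k\le n}z^k\T^kx,\qquad M_n(x)=\Av_{k\le n}\T^kx.$$
Limits in $n$ are taken as $\min_in_i\to\infty$. An integer $N$ written in place of $n$ stands for $(N,\dots,N)$. The class $\D$ is recalled in Definition \ref{def:D}.

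\begin{thm}\label{th:1}
Let $(\M,\tau,\T)$ be an ergodic system and let $\e>0$.
\begin{enumerate}[\rm(i)]
\item For $x\in L_1\log^{2(d-1)}L(\M)$ there is a projection $e$ with $\tau(e^\perp)\le\e$ such that $\{eM_n(x,a)e\}$ converges in the norm of $\M$ for all $a\in\D$.
\item For $x\in L_2\log^{2(d-1)}L(\M)$ there is a projection $e$ with $\tau(e^\perp)\le\e$ such that $\{M_n(x,a)e\}$ converges in the norm of $\M$ for all $a\in\D$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{HS} with one difference: the statement there does not assume ergodicity. (We refer throughout to the arXiv version of February 2016.) The proof there starts with a reduction to the ergodic case by ergodic decomposition. That reduction is not valid for convergence in the operator norm, and the unrestricted statement is in fact false. Our second theorem shows this and provides a substitute for all systems. Call $\{u_n\}\subset\M$ \emph{weakly Cauchy} if $\{\phi(u_n)\}$ converges for every bounded linear functional $\phi$ on $\M$, normal or not.

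\begin{thm}\label{th:2}
\begin{enumerate}[\rm(i)]
\item For each $d\ge1$ there are a commutative system and a unitary $x\in\M$ with the following property: for every projection $e\ne0$ there is $z\in\mathbb T^d$ such that $\{eM_n(x,z)e\}$ does not converge in norm.
\item Both parts of Theorem \ref{th:1} hold for every system if ``converges in the norm of $\M$'' is replaced by ``is weakly Cauchy in $\M$''.
\end{enumerate}
\end{thm}

Part (i) also answers in the negative a question of Chilin and Litvinov \cite[Remark 2.1]{CL}. For a commutative system, part (ii) gives the usual pointwise statement (Remark \ref{rk:last}).

\bigskip

Let us compare the methods. Hong and Sun split off the Kronecker factor. On its complement they adapt the affinity method of \cite{CKM} to operator valued spectral measures. They then reach the Orlicz spaces through the sharp $L_p$ inequalities of \cite{JX}, vector valued Orlicz spaces and an atomic decomposition. The papers \cite{Li,BKH} use a similar splitting together with a van der Corput inequality. Our proof of Theorem \ref{th:1} uses none of these tools. It rests on two observations.

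First, a polynomial in $\T$ can be moved from the operator onto the weight. Hence, up to a small error, a weight in $\D$ does not distinguish $x$ from a finite sum of the twisted averages $M_N(x,z)$. By the mean ergodic theorem, these are close to eigenoperators. Second, for operators between $0$ and $1$, Yeadon's inequality gives an explicit majorant which again lies between $0$ and $1$. It can therefore be iterated over the parameters.

Several ingredients have earlier sources. The first observation is a relative of van der Corput's shifting trick, and it reflects the known link between discrete spectrum and mean almost periodicity (see \cite{LSS}). Building a majorant from weak type projections goes back to \cite{JX}; see also \cite{Di,CR}. The summation over dyadic levels is Yano's \cite{Ya}, and it was used for noncommutative maximal functions by Hu \cite{Hu}. The unweighted results of Section \ref{ss:max} are essentially known \cite{JX,HS,CGP}, but we prove them in full. The operator $K$ in Section \ref{ss:weak} is the averaged kernel of Furstenberg's structure theory \cite{Fu}; compare \cite{AET} for von Neumann algebras.

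The proof of Theorem \ref{th:1} is complete at the end of Section 3 and does not depend on Section 4.

\section{Preliminaries}

\subsection{Noncommutative $L_p$ spaces and ergodic averages}
The space $L_p\log^rL(\M)$ consists of the measurable operators $x$ with $\tau\big(|x|^p(1+\log^+|x|)^r\big)<\infty$. It is spanned by its positive elements. If $x\in L_2\log^rL(\M)$, then $|x|^2\in L_1\log^rL(\M)$. Norms without a subscript are operator norms, or sup norms in the case of functions.

We have $\tau((\bigwedge_ie_i)^\perp)\le\sum_i\tau(e_i^\perp)$, and the properties we require of projections pass to subprojections. So countably many requirements, each of which can be met with $\tau(e^\perp)$ arbitrarily small, can be met simultaneously. We use this without further comment.

Write $A^i_s=\frac1{s+1}\sum_{k=0}^sT_i^k$, so that $M_n=A^d_{n_d}\cdots A^1_{n_1}$. We quote two theorems.

\medskip
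\noindent\textbf{Yeadon's inequality} (\cite{Ye}; see also \cite[Section 1]{JX}). \emph{For $1\le i\le d$, $0\le h\in L_1(\M)$ and $\lambda>0$, there is a projection $q$ with $\tau(q^\perp)\le\tau(h)/\lambda$ and $qA^i_s(h)q\le\lambda$ for all $s\ge0$.}

\medskip
\noindent\textbf{The mean ergodic theorem}, for the commuting unitaries $z_iT_i$. \emph{For $y\in L_2(\M)$ we have $M_N(y,z)\to P_zy$ in $L_2(\M)$, where $P_z$ is the orthogonal projection onto $\{u:\T^ku=\bar z^ku\text{ for all }k\}$.}

\medskip
Closed balls of $\M$ are weakly closed in $L_2(\M)$, so $\|P_zy\|\le\|y\|$ for $y\in\M$. The $P_z$ are mutually orthogonal, so $P_zy\neq0$ for only countably many $z$. The map $\E=P_{(1,\dots,1)}$ is the trace preserving conditional expectation onto $\N$. In an ergodic system, $\E y=\tau(y)1$.

For scalars $c_k$ and bounded operators $u_k$, the Cauchy-Schwarz inequality applied to $\Av c_ku_k\xi$, with $\xi$ a vector, gives
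\begin{equation}\label{eq:CS0}
\|\Av c_ku_k\|^2\le\Av|c_k|^2\cdot\|\Av u_k^*u_k\|.
\end{equation}
If the $u_k$ are positive, then $|\langle u_k\xi,\eta\rangle|\le\langle u_k\xi,\xi\rangle^{1/2}\langle u_k\eta,\eta\rangle^{1/2}$ gives $\|\Av c_ku_k\|\le\max|c_k|\cdot\|\Av u_k\|$. Thus, for a projection $e$,
\begin{align}
\|M_n(y,a)e\|&\le\|a\|\,\|eM_n(|y|^2)e\|^{1/2}&&(y\in L_2(\M)),\label{eq:CS1}\\
\|eM_n(y,a)e\|&\le\|a\|\,\|eM_n(y)e\|&&(0\le y\in L_1(\M)).\label{eq:CS2}
\end{align}
When a right-hand side is finite, positivity shows that each term of the average on the left is bounded. Finally, for a bounded function $g$ from $\mathbb Z^d$ to a normed space and a fixed $m\in\mathbb Z^d$,
\begin{equation}\label{eq:shift}
\lim_n\Big\|\Av_{k\le n}g(k+m)-\Av_{k\le n}g(k)\Big\|=0 .
\end{equation}

\subsection{Correlation and spectral measure of a weight}
Weights are extended by zero to $\mathbb Z^d$.

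\begin{definition}[\cite{BL,HS}]\label{def:D}
A bounded weight $a$ belongs to $\D$ if the following hold.
\begin{enumerate}[\rm(1)]
\item There is a finite, positive, discrete measure $\sigma_a$ on $\mathbb T^d$ such that
$$\lim_n\Av_{k\le n}\overline{a(k)}\,a(k+m)=\int_{\mathbb T^d}w^m\,d\sigma_a(w)\qquad(m\in\mathbb Z^d).$$
\item The limit $\widehat a(w)=\lim_n\Av_{k\le n}a(k)w^k$ exists for every $w\in\mathbb T^d$.
\end{enumerate}
\end{definition}

For example, $a(k)=z^k$ belongs to $\D$, with $\sigma_a=\delta_z$.

\section{Proof of Theorem \ref{th:1}}

We prove a maximal inequality, then treat bounded operators, and then truncate. Ergodicity is used only in Proposition \ref{pr:bdd}.

\subsection{Maximal inequality}\label{ss:max}

\begin{lem}\label{le:maj}
Let $0\le y\le1$ and let $N\ge1$ be an integer. There is a positive $b\in\M$ such that
$$M_n(y)\le A^d_{n_d}(b)\quad\text{for all }n,\qquad\tau(b)\le(8N^2)^{d-1}\big(\tau(y)+2^{-N}\big).$$
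\end{lem}

\begin{proof}
For $d=1$ take $b=y$. Otherwise, let $q_i$ be Yeadon's projection for $T_1$, $y$ and $\lambda=2^{-i}$. Put $p_0=1$ and $p_i=q_1\wedge\dots\wedge q_i$. The projections $g_i=p_i-p_{i+1}$ $(0\le i<N)$ and $g_N=p_N$ add up to $1$. They satisfy $g_iA^1_s(y)g_i\le2^{-i}g_i$ for all $i$ and $s$, and $\tau(g_i)\le\tau(p_{i+1}^\perp)\le2^{i+2}\tau(y)$ for $i<N$.

Every positive $h\in\M$ satisfies $h\le(N+1)\sum_ig_ihg_i$, because $\|\sum_ih^{1/2}g_i\xi\|^2\le(N+1)\sum_i\|h^{1/2}g_i\xi\|^2$. So the operator $y'=\sum_{i=0}^N2^{-i}g_i$ satisfies
$$0\le y'\le1,\qquad A^1_s(y)\le(N+1)y'\quad\text{for all }s,\qquad\tau(y')\le4N\tau(y)+2^{-N}.$$
In particular, $\tau(y')+2^{-N}\le4N(\tau(y)+2^{-N})$. Repeat the construction with $y'$ and $T_2$, and so on up to $T_{d-1}$. Take for $b$ the last operator obtained, multiplied by $(N+1)^{d-1}$.
\end{proof}

\begin{prop}\label{pr:max}
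Suppose that either
\begin{enumerate}[\rm(a)]
\item $0\le h_j\le1$ and $\tau(h_j)\to0$, or
\item $h_j=h\,1_{(2^j,\infty)}(h)$, where $0\le h\in L_1\log^{2(d-1)}L(\M)$.
\end{enumerate}
Then for every $\e>0$ there is a projection $e$ with $\tau(e^\perp)\le\e$ and
$$\liminf_{j\to\infty}\,\sup_n\|eM_n(h_j)e\|=0.$$
\end{prop}

\begin{proof}
We first find positive $b_j\in L_1(\M)$ with $M_n(h_j)\le A^d_{n_d}(b_j)$ for all $n$ and $\tau(b_j)\to0$. In case (a), apply Lemma \ref{le:maj} to $h_j$ with $N=N_j$ tending to infinity slowly enough. In case (b), apply it to $f_i=1_{(2^{i-1},2^i]}(h)$ with $N=2i$, and call the result $b^{(i)}$. The hypothesis on $h$ gives
$$\sum_{i\ge1}2^i\tau(b^{(i)})\le\sum_{i\ge1}(32i^2)^{d-1}\big(2^i\tau(f_i)+2^{-i}\big)<\infty.$$
Since $h_j\le\sum_{i>j}2^if_i$, we can take $b_j=\sum_{i>j}2^ib^{(i)}$.

Now choose $j_1<j_2<\cdots$ with $\tau(b_{j_l})\le4^{-l}\e$. Let $q_l$ be Yeadon's projection for $T_d$, $b_{j_l}$ and $\lambda=2^{-l}$. Then $e=\bigwedge_{l\ge1}q_l$ satisfies $\tau(e^\perp)\le\e$ and $eM_n(h_{j_l})e\le2^{-l}$ for all $n$ and $l$.
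\end{proof}

\begin{cor}\label{co:erg}
Let $W\subset\M$ be the linear span of a countable set, and let $\e>0$. There is a projection $e$ with $\tau(e^\perp)\le\e$ such that $\lim_n\|(M_n(y)-\E y)e\|=0$ for all $y\in W$.
\end{cor}

\begin{proof}
It suffices to treat a single $y$ with $\|y\|\le1/2$. Put $u_N=M_N(y)-\E y$. By the mean ergodic theorem, Proposition \ref{pr:max}(a) applies to $|u_N|^2$; let $e$ be the resulting projection. By \eqref{eq:shift} and \eqref{eq:CS1}, for every $N$,
$$\limsup_n\|(M_n(y)-\E y)e\|=\limsup_n\|M_n(u_N)e\|\le\sup_n\|eM_n(|u_N|^2)e\|^{1/2}.$$
Take the infimum over $N$.
\end{proof}

\subsection{Convergence for bounded operators}
The following estimate is where the spectral measure enters. It needs no projection.

\begin{lem}\label{le:key}
Let $x\in\M$ and $a\in\D$, and let $F\subset\mathbb T^d$ be finite. Then
$$\limsup_{N}\,\limsup_n\Big\|M_n\Big(x-\sum_{z\in F}M_N(x,z),\,a\Big)\Big\|\le\|x\|\,\sigma_a(\mathbb T^d\setminus F)^{1/2}.$$
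\end{lem}

\begin{proof}
Let $p(w)=\sum_mc_mw^m$ be a trigonometric polynomial, and put $a'(k)=\sum_mc_ma(k-m)$. By \eqref{eq:shift} we have $\|M_n(p(\T)x,a)-M_n(x,a')\|\to0$. By \eqref{eq:shift} and Definition \ref{def:D}(1),
$$\lim_n\Av_{k\le n}|a'(k)|^2=\sum_{m,l}c_m\overline{c_l}\int w^{l-m}\,d\sigma_a(w)=\int|p(\bar w)|^2\,d\sigma_a(w).$$
Hence
$$\limsup_n\|M_n(p(\T)x,a)\|\le\|x\|\Big(\int|p(\bar w)|^2\,d\sigma_a(w)\Big)^{1/2}.$$
Apply this to $p_N(w)=1-\sum_{z\in F}\Av_{m\le N}z^mw^m$, for which $p_N(\T)x=x-\sum_{z\in F}M_N(x,z)$. As $N\to\infty$, the functions $p_N(\bar w)$ converge pointwise and boundedly to the indicator of $\mathbb T^d\setminus F$. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{pr:bdd}
Let the system be ergodic, $x\in\M$ and $\e>0$. There is a projection $e$ with $\tau(e^\perp)\le\e$ such that $\{M_n(x,a)e\}$ converges in norm for all $a\in\D$.
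\end{prop}

\begin{proof}
Let $V\subset\M$ be the linear span of the countable set formed by all the $\T^kx$ and all the $P_zx$. Take $e$ from Corollary \ref{co:erg}, applied to the span of $\{u^*v:u,v\in V\}$. This choice involves no weight. For $y\in V$, ergodicity gives $eM_n(|y|^2)e\to\|y\|_2^2\,e$ in norm. So by \eqref{eq:CS1},
\begin{equation}\label{eq:L2}
\limsup_n\|M_n(y,a)e\|\le\|a\|\,\|y\|_2\qquad(y\in V,\ a\in\D).
\end{equation}
Fix $a\in\D$ and a finite set $F\subset\mathbb T^d$, and write
\begin{equation}\label{eq:dec}
x=\sum_{z\in F}P_zx+\sum_{z\in F}\big(M_N(x,z)-P_zx\big)+\Big(x-\sum_{z\in F}M_N(x,z)\Big).
\end{equation}
For the first term, $M_n(P_zx,a)=\big(\Av_{k\le n}a(k)\bar z^k\big)P_zx$ converges in norm to $\widehat a(\bar z)P_zx$. The second term lies in $V$ and tends to $0$ in $L_2(\M)$ as $N\to\infty$, so \eqref{eq:L2} controls it. The third is controlled by Lemma \ref{le:key}. Letting $n\to\infty$ and then $N\to\infty$, we obtain
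\begin{equation}\label{eq:main}
\limsup_n\Big\|\Big(M_n(x,a)-\sum_{z\in F}\widehat a(\bar z)P_zx\Big)e\Big\|\le\|x\|\,\sigma_a(\mathbb T^d\setminus F)^{1/2}.
\end{equation}
Since $\sigma_a$ is discrete, the right-hand side can be made arbitrarily small. Thus $\{M_n(x,a)e\}$ is Cauchy.
\end{proof}

\subsection{Truncation}\label{ss:trunc}

\begin{proof}[Proof of Theorem \ref{th:1}]
In part (i) we may assume $x\ge0$ by linearity, and we put $h=x$. In part (ii) we put $h=|x|^2$. In both cases let
$$x_j=x\,1_{[0,2^j]}(h)\in\M,\qquad h_j=h\,1_{(2^j,\infty)}(h).$$
Choose $e$ with $\tau(e^\perp)\le\e$ which satisfies Proposition \ref{pr:max}(b) for $h$ and Proposition \ref{pr:bdd} for every $x_j$. Then $\delta_j=\sup_n\|eM_n(h_j)e\|$ tends to $0$ along a subsequence.

In part (i) we have $x-x_j=h_j$, and in part (ii) we have $|x-x_j|^2=h_j$. So \eqref{eq:CS2} and \eqref{eq:CS1} give, respectively,
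$$\sup_n\|eM_n(x-x_j,a)e\|\le\|a\|\,\delta_j,\qquad\sup_n\|M_n(x-x_j,a)e\|\le\|a\|\,\delta_j^{1/2}.$$
For each $a\in\D$, the family in the theorem therefore lies in $\M$ and is a limit, uniformly in $n$, of norm convergent families. Hence it converges in norm.
\end{proof}

\begin{rk}
The projection of Proposition \ref{pr:bdd} also gives the uniform theorem \cite[Theorem 1.5]{HS}. Suppose that $P_zx=0$ for all $z$. For fixed $N$, the difference $M_n(x,z)-M_n(M_N(x,z),z)$ tends to $0$ uniformly in $z$. The operators $M_N(x,z)$ form a bounded subset of a finite dimensional subspace of $V$, and on such a set the convergence $eM_n(|y|^2)e\to\|y\|_2^2\,e$ is uniform. Hence
$$\limsup_n\,\sup_z\|M_n(x,z)e\|\le\sup_z\|M_N(x,z)\|_2.$$
Along $N=2^i-1$, the continuous functions $z\mapsto\|M_N(x,z)\|_2$ decrease to $0$. By Dini's theorem, the right-hand side tends to $0$.
\end{rk}

\section{Proof of Theorem \ref{th:2}}

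\subsection{Failure of norm convergence}

\begin{proof}[Proof of Theorem \ref{th:2}(i)]
Let $\M=L_\infty(\mathbb T^2)$ with Haar measure. Put $T_1f(s,t)=f(s,st)$ and $T_2=\dots=T_d=\mathrm{id}$, and let $x(s,t)=t$. For $z=(\lambda,1,\dots,1)$,
$$M_n(x,z)(s,t)=\frac t{n_1+1}\sum_{k=0}^{n_1}(\lambda s)^k.$$
This function is continuous and has modulus $1$ where $s=\bar\lambda$. Elsewhere it tends to $0$ as $n\to\infty$.

Let $e=1_B$, where $B$ has positive measure. By compactness there is $\lambda\in\mathbb T$ such that $B\cap(U\times\mathbb T)$ has positive measure for every neighbourhood $U$ of $\bar\lambda$. For this $\lambda$ we have $\|eM_n(x,z)e\|=1$ for all $n$. But $eM_n(x,z)e\to0$ almost everywhere, so there is no limit in norm.
\end{proof}

\subsection{Weak convergence for arbitrary systems}\label{ss:weak}
The example has no useful eigenoperators. Their role will be played by the range of a smoothing operator $K$.

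\begin{proof}[Proof of Theorem \ref{th:2}(ii)]
A uniform limit of weakly Cauchy families is weakly Cauchy. So by Section \ref{ss:trunc} it suffices, for $x\in\M$ with $\|x\|\le1$, to find $e$ with $\tau(e^\perp)\le\e$ such that $\{M_n(x,a)e\}$ is weakly Cauchy for all $a\in\D$.

\emph{Step 1. The operator $K$.} Let $\mathcal A$ be the von Neumann algebra of operators on $L_2(\M)$ that commute with right multiplication by $\N$. It contains $\E$, the $T_i$ and all left multiplications. For $S\in\mathcal A$, $u,v\in\M$ and $b,c\in\N$ we have $\langle\E(v^*S(u))b,c\rangle=\langle S(ub),vc\rangle$. Therefore
\begin{equation}\label{eq:mod}
\E(v^*S(u))=\E(S^*(v)^*u),\qquad\|\E(v^*S(u))\|\le\|S\|\,\|u\|\,\|v\|.
\end{equation}
Define positive contractions $K_N\in\mathcal A$ by
$$K_Nu=\Av_{k,l\le N}\T^{l-k}(x)\,\E\big(\T^{l-k}(x)^*u\big),$$
and let $K\in\mathcal A$ be a cluster point of $\{K_N\}$ in the weak operator topology. Then $0\le K\le1$. By \eqref{eq:shift} we have $\|T_iK_NT_i^{-1}-K_N\|\to0$, so $K$ commutes with the $T_i$.

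Let $u\in\M$ and let $p$ be a trigonometric polynomial. By \eqref{eq:mod} with $S=p(\T)$, we have $\|K_Np(\T)u\|\le\|p\|\,\|u\|$, where $\|p\|=\sup_{\mathbb T^d}|p|$. This bound passes to $K$. Thus $K\M\subset\M$ and
$$\|p(\T)Ku\|\le\|p\|\,\|u\|.$$
For a bounded functional $\phi$ on $\M$, the Riesz representation theorem now gives a complex measure $\nu$ on $\mathbb T^d$ with $\phi(p(\T)Ku)=\int p\,d\nu$ for all $p$. By Definition \ref{def:D}(2) and dominated convergence, $\phi(M_n(Ku,a))\to\int\widehat a\,d\nu$. So $\{M_n(y,a)\}$ is weakly Cauchy for all $y\in K\M$ and $a\in\D$.

\emph{Step 2. The remainder.} For $j\ge1$ put $r_j=(1-K)^jx$. Then $r_j\in\M$ and $x-r_j\in K\M$. Moreover,
$$\langle Kr_{2j},r_{2j}\rangle\le\max_{0\le t\le1}t(1-t)^{4j}<1/j,$$
so we can choose $N_j\ge j$ with $\langle K_{N_j}r_{2j},r_{2j}\rangle<1/j$. Set
$$c_{j,m}=\E\big(\T^m(x)^*r_{2j}\big),\qquad h_j=\Av_{k,l\le N_j}|c_{j,l-k}|^2\in\N.$$
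By \eqref{eq:mod} we have $0\le h_j\le1$. Also $\tau(h_j)=\langle K_{N_j}r_{2j},r_{2j}\rangle<1/j$.

Choose $e$ with $\tau(e^\perp)\le\e$ which satisfies Proposition \ref{pr:max}(a) for $\{h_j\}$ and Corollary \ref{co:erg} for all the products $\T^l(r_j)^*\T^k(r_j)$. Since $M_n(h_j)=h_j$, we have $\liminf_j\|eh_je\|=0$.

The first identity in \eqref{eq:mod}, with $S=(1-K)^j$, gives
$$\E\big(\T^l(r_j)^*\T^k(r_j)\big)=\E\big(\T^{l-k}(r_j)^*r_j\big)=c_{j,l-k}.$$
So for any $z\in\mathbb T^d$, the operator $y=M_{N_j}(r_j,z)$ satisfies $\E(|y|^2)=\Av_{k,l\le N_j}z^{k-l}c_{j,l-k}$. By \eqref{eq:CS0}, $\|\E(|y|^2)e\|\le\|eh_je\|^{1/2}$. Then \eqref{eq:CS1} and the choice of $e$ yield
\begin{equation}\label{eq:rem}
\limsup_n\|M_n(M_{N_j}(r_j,z),a)e\|\le\|a\|\,\|eh_je\|^{1/4}\qquad(z\in\mathbb T^d,\ a\in\D).
\end{equation}

\emph{Step 3. Conclusion.} Fix $a\in\D$ and a finite set $F\subset\mathbb T^d$. In place of \eqref{eq:dec}, write
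$$x=\sum_{z\in F}M_{N_j}(x-r_j,z)+\sum_{z\in F}M_{N_j}(r_j,z)+\Big(x-\sum_{z\in F}M_{N_j}(x,z)\Big).$$
The first term lies in $K\M$, so Step 1 applies to it. Use \eqref{eq:rem} for the second term and Lemma \ref{le:key} for the third, and let $j\to\infty$ along a subsequence on which $\|eh_je\|\to0$. For every functional $\phi$ with $\|\phi\|\le1$ we obtain
$$\limsup_{n,n'}\big|\phi(M_n(x,a)e)-\phi(M_{n'}(x,a)e)\big|\le2\,\sigma_a(\mathbb T^d\setminus F)^{1/2}.$$
Since $\sigma_a$ is discrete, the left-hand side is $0$.
\end{proof}

\begin{rk}\label{rk:last}
(1) Suppose that $\M=L_\infty(\Omega)$ and $e=1_B$. For almost every $\omega\in B$, evaluation at $\omega$ is a bounded functional on the span of the countably many functions $e\T^k(x)e$, and it extends to $\M$ by the Hahn-Banach theorem. So Theorem \ref{th:2}(ii) gives one null set outside of which $M_n(x,a)(\omega)$ converges for all $a\in\D$.

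(2) In any system, Theorem \ref{th:1} holds as stated for the weights $a\in\D$ whose measures $\sigma_a$ are carried by a prescribed countable set $Z=\{z^{(1)},z^{(2)},\dots\}$. In particular, it holds for any countable subfamily of $\D$. Indeed, for $\|x\|\le1/2$ apply Proposition \ref{pr:max}(a) to
$$h_N=\sum_i2^{-i}\big|M_N(x,z^{(i)})-P_{z^{(i)}}x\big|^2.$$
Together with \eqref{eq:CS1}, this controls the second term of \eqref{eq:dec} along a subsequence of $N$, for every finite $F\subset Z$. Then \eqref{eq:main} holds for these $F$, and Section \ref{ss:trunc} applies unchanged.
\end{rk}

\end{document}
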